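# A Note On The Selection Rule For Off-Shell 4D, 𝒩 = 2 Supersymmetry Representations Through Spin One

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We determine exactly which off-shell 4D, 𝒩 = 1 supermultiplets with spins at most one admit a second off-shell supersymmetry without central charges, and in how many ways. Every such 𝒩 = 1 supermultiplet is a unique sum of eight basic ones. The 𝒩 = 2 supermultiplets in the same range are classified by matrix pencils. Comparing the two lists gives a necessary and sufficient rule: the adinkra number χ₀ must vanish, and one further integer must be even. The second condition cannot be detected by any basis-independent property of the valise. For any number of chiral, tensor and vector supermultiplets the rule reads $n_C=n_T+n_V$, and the extension is then unique. No action, R-symmetry or bound on the number of derivatives is assumed.

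## 1 Introduction

Some of the most basic problems of off-shell supersymmetry (SUSY) concern how its representations fit together. One of them is,

"When does a collection of off-shell 4D, 𝒩 = 1 supermultiplets admit a second off-shell supersymmetry, and in how many ways?"

Gates and Stiffler [1] examined the six pairs $(CC)$, $(CT)$, $(CV)$, $(TT)$, $(TV)$, $(VV)$ of chiral, tensor and vector supermultiplets. They constructed candidate second supersymmetries of the free actions and found that only $(CT)$ and $(CV)$ close. They proposed the vanishing of the adinkra number χ₀ [2] as a necessary condition. Bristow, Caporaletti, Cianciara, Gates, Levine and Yerger [3] then showed that the Height Yielding Matrix Numbers (HYMN) separate these six candidates in the same way. Later work developed the one-dimensional combinatorics of permutations and heights [4, 5].

In four dimensions, superprojectors [6] classify representations once the wave operator may be inverted. We will see that this discards information on which the answer depends. Many local 𝒩 = 2 examples are known, including the relaxed hypermultiplet [7] and the $O(k)$ multiplets of projective superspace [8]. The pure spinor formalism gives a categorical description of all multiplets [9], a classification of the six-dimensional ones coming from line bundles [10], and a dictionary for known superfields [11]. To our knowledge, none of these works gives a complete list or a necessary and sufficient rule.

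This note gives both through spin one. Results 1 and 2 are the complete 𝒩 = 1 and 𝒩 = 2 lists, and Result 3 is the rule. Many individual entries are familiar. What is new is that the lists are exhaustive.

Throughout, representations are linear and have finitely many fields. The algebra is

$$\{D^i_\alpha,\bar D_{j\dot\alpha}\}=\delta^i_j\,p_{\alpha\dot\alpha},\qquad \{D^i_\alpha,D^j_\beta\}=\{\bar D_{i\dot\alpha},\bar D_{j\dot\beta}\}=0. \tag{1.1}$$

We write $D$ and $D'$ for the two supersymmetries, and set $D^2=D_1D_2$ and $\bar D^2=\bar D_{\dot1}\bar D_{\dot2}$. The ring of spacetime derivatives is $S=\mathbb C[p_{\alpha\dot\alpha}]$, and $t=\det p$ is the wave operator.

## 2 Off-shell 4D SUSY Multiplets & Their Lattices

Consider finitely many unconstrained component fields on which (1.1) closes up to gauge transformations. Their gauge-invariant linear local expressions form an $S$-module $M$ on which (1.1) holds exactly. This module is the kernel of the gauge variation, a map between free modules of finite rank. Such kernels are precisely the finitely generated reflexive modules, those equal to their double duals.

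We therefore define a **multiplet** to be a finitely generated reflexive $S$-module with a compatible algebraic action of the Lorentz group $SL_2\times SL_2$ and a covariant action of (1.1). Statistics is fixed by spin.

Every multiplet comes from unconstrained fields. Take a covariant free presentation $F_1\to F_0\to M^*\to0$ and lift the supercharges covariantly to $F_0$. Then $F_0$ supplies the fields, $F_1$ supplies the gauge parameters, and the algebra closes modulo the image of $F_1$. Formulations with the same $M$ are identified. An example is the chiral multiplet and its three-form variant [12].

A multiplet is **real** if it has an antilinear involution $c$ that exchanges dotted and undotted indices and obeys $cD^i_\alpha c=\bar D_{i\dot\alpha}$. The usual sign for fermions has been absorbed by multiplying $D$ and $\bar D$ by $i$ when they act on fermions.

Our method combines Wigner's little group argument with the filtration of Clifford modules used in one dimension in [13]. We restrict to the line of momenta $p=\mathrm{diag}(1,t)$, which crosses the light cone. Its ideal is $I=(p_{1\dot1}-1,\,p_{1\dot2},\,p_{2\dot1})$. On $M/IM$ put $q^i=D^i_1$ and $s^i=D^i_2$. The only nonzero anticommutators are

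$$\{q^i,\bar q_j\}=\delta^i_j,\qquad \{s^i,\bar s_j\}=t\,\delta^i_j .$$

Since the $q^i$ are fermionic oscillators,

$$M/IM=\wedge[q]\otimes L(M),\qquad L(M)=\bigcap_i\ker\bar q_i . \tag{2.1}$$

We call the $\mathbb C[t]$-module $L(M)$ the **lattice** of $M$. It is stable under $s^i$ and $\bar s_i$. It is also graded by the rotation fixing the line, under which the indices $1,2,\dot1,\dot2$ have weights $1,-1,-1,1$.

Away from $p=0$, each level set of $t$ is a single complex Lorentz orbit, and the line meets it transversally. So the action map $SL_2\times SL_2\times\mathbb C\to\mathbb C^4\setminus0$ is smooth and onto, hence faithfully flat. A covariant module $N$ pulls back to $\mathbb C[SL_2\times SL_2]\otimes N/IN$. It follows that $L$ is exact, and that it kills only modules supported at $p=0$. Three facts will be used repeatedly.

**(A)** *If $N$ and $N'$ are multiplets inside $M[1/t]$, then $N\subset N'$ if and only if $L(N)\subset L(N')$.*

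The inclusion of lattices makes $(N+N')/N'$ supported at $p=0$. Then $N+N'$ and $N'$ have the same double dual, which is $N'$.

**(B)** *Finitely many Lorentz tensors in $M[1/t]$ generate a multiplet. Its lattice is generated under $s^i,\bar s_i$ by their coefficients in the expansion (2.1).*

Here we take the double dual of the submodule they generate. This changes it only in codimension at least two, hence by covariance only at $p=0$. The lattice is unaffected.

**(C)** *Let $C_\ell$ be the multiplet of a chiral superfield with $2\ell$ symmetric undotted indices. Then, canonically,*

$$M[1/t]=\bigoplus_\ell C_\ell\otimes_{\mathbb C[t]}K_\ell , \tag{2.2}$$

*with each $K_\ell$ free of finite rank over $\mathbb C[t,t^{-1}]$.*

This is the superspin decomposition [6]. For $t\ne0$ all supercharges are oscillators, so $M[1/t]=\wedge[D^i_\alpha]\otimes\Omega$, where $\Omega$ is the common kernel of the $\bar D$'s. The dotted $SL_2$ acts freely on $\{t\neq0\}\cong SL_2\times\mathbb C^*$, so $\Omega$ is obtained from its dotted invariants by extension of scalars. These invariants are finitely generated and torsion-free over $\mathbb C[t,t^{-1}]$. Decomposing them under the undotted $SL_2$ gives (2.2).

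The highest rest-frame spin in $C_\ell$ is $\ell+\mathcal N/2$. Thus "spins at most one" means $\ell\le\frac12$ for 𝒩 = 1 and $\ell=0$ for 𝒩 = 2.

## 3 4D, 𝒩 = 1 SUSY and the $A_5$ Quiver

Let $M$ be an 𝒩 = 1 multiplet with spins at most one, and write $K=K_{1/2}$. Denote the chiral generators of $C_0$ and $C_{1/2}$ by $\varphi$ and $\vartheta_\alpha$. Modulo $I$, define

$$\bar\varphi=s\varphi,\qquad u_+=t\vartheta_1,\quad v=s\vartheta_1,\quad w=\vartheta_2,\quad u_-=s\vartheta_2 .$$

The parts of $L(M)[1/t]$ with weights $1,0,-1,-2$ are

$$u_+K,\qquad vK\oplus\varphi K_0,\qquad wK\oplus\bar\varphi K_0,\qquad u_-K .$$

Accordingly $L(M)=u_+\Lambda_+\oplus L_0\oplus L_{-1}\oplus u_-\Lambda_-$, with $\Lambda_\pm\subset K$.

Two further operators act on the lattice. Let $f$ and $e$ be the Lorentz generators sending an undotted index $1\to2$ and $2\to1$, and let $\bar f,\bar e$ be their dotted versions. Both $f-t\bar e$ and $te-\bar f$ preserve $I$. Hence

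$$\pi=f-t\bar e-s\bar q,\qquad \bar\pi=te-\bar f-q\bar s$$

act on $M/IM$. Both kill $\varphi$, $q\varphi$, $s\varphi$ and $qs\varphi$. On $C_{1/2}$ they therefore act only on the index of $\vartheta_\alpha$, as $f$ and $te$, and so they preserve $L(M)$. The nonzero actions are

$$\begin{aligned}
s&:\ u_+\mapsto tv,\quad w\mapsto u_-,\quad \varphi\mapsto\bar\varphi, &\qquad \pi&:\ u_+\mapsto tw,\quad v\mapsto u_-,\\
\bar s&:\ v\mapsto u_+,\quad u_-\mapsto tw,\quad \bar\varphi\mapsto t\varphi, & \bar\pi&:\ w\mapsto u_+,\quad u_-\mapsto tv .
\end{aligned} \tag{3.1}$$

Put $\Lambda=\Lambda_++\Lambda_-$. Let $\Gamma\subset K_0$ consist of the $\varphi$-components of $L_0$, and let $\Gamma'$ consist of the $\bar\varphi$-components of $L_{-1}$. Stability under (3.1) gives the following.

- The $v$-components of $L_0$ and the $w$-components of $L_{-1}$ lie in $\Lambda_+\cap\Lambda_-$.
- $L_0$ contains $tv\Lambda$ and $t\varphi\Gamma'$.
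- $L_{-1}$ contains $tw\Lambda$ and $\bar\varphi\Gamma$.

In particular $t\Lambda\subset\Lambda_\pm$ and $t\Gamma'\subset\Gamma\subset\Gamma'$. We can thus form the finite-dimensional spaces

$$E=\Lambda/t\Lambda,\quad E_\pm=\Lambda_\pm/t\Lambda,\quad E_1=\Gamma/t\Gamma',\quad E_3=E_+\cap E_-,\quad E_5=\Gamma'/\Gamma .$$

Then $L_0$ and $L_{-1}$ are the preimages of subspaces $Y_2\subset\varphi E_1\oplus vE_3$ and $Y_4\subset wE_3\oplus\bar\varphi E_5$. Their projections form a chain

$$E_1\leftarrow Y_2\rightarrow E_3\leftarrow Y_4\rightarrow E_5 , \tag{3.2}$$

whose two outer maps are onto. These data are canonical and additive under direct sums.

The data also determine $M$. By the Smith normal form, we may choose bases with

$$\Lambda=E[t],\qquad \Gamma'=E_1[t]\oplus E_5[t],\qquad \Gamma=E_1[t]\oplus tE_5[t]. \tag{3.3}$$

Let $\hat L$ be the $\mathbb C[t]$-span of $u_\pm E$, $vE$, $wE$, $\varphi E_1$, $\bar\varphi E_1$, $t\varphi E_5$ and $\bar\varphi E_5$. Then

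$$L(M)=u_+E_++u_-E_-+Y_2+Y_4+\bar\varphi E_1+t\varphi E_5+t\hat L . \tag{3.4}$$

An isomorphism of data acts by constant matrices on $K$ and $K_0$ and matches the lattices (3.4). By (A), it is an isomorphism of multiplets.

Since $E=E_++E_-$, we can split off complements of $E_3$ in $E_+$ and in $E_-$. What remains is (3.2), a representation of the $A_5$ quiver. By Gabriel's theorem [14], it is uniquely a sum of intervals $[a,b]$. An interval has $\mathbb C$ at sites $a,\dots,b$, identity maps between them, and zero elsewhere. Our conditions exclude $[1,1]$, $[2,2]$, $[4,4]$ and $[5,5]$. This leaves eleven intervals and the two types of complement.

To identify them, take $e_1\in E_1$ and $e_5\in E_5$. Define $\Phi=\varphi e_1$, $\bar\Phi=D^2\varphi\,e_5$ and $G=D_2\vartheta_1-D_1\vartheta_2$. Modulo $I$,

$$\begin{gathered}
\bar\Phi=q\bar\varphi e_5,\qquad G=v-qw,\qquad D_\alpha G=(qv,\ qu_-),\qquad \bar D_{\dot\alpha}G=(-w,\ u_+),\\
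\bar D^2D_\alpha G=-(u_+,\ tw),\qquad D^2\bar D_{\dot\alpha}G=(-qu_-,\ tqv).
\end{gathered}$$

Fact (B) and (3.1) now give the data in Table 1.

**Table 1.** The basic 𝒩 = 1 multiplets. Ranks are over $S$.

| Label | Superfield | Realized by | Data | Rank |
|---|---|---|---|---|
| $C$ | chiral scalar | $\Phi$ | $[1,2]$ | 4 |
| $T$ | tensor, $D^2G=\bar D^2G=0$ | $G$ | $[2,4]$ | 8 |
| $V$ | vector field strengths | $\bar D^2D_\alpha G,\ D^2\bar D_{\dot\alpha}G$ | $[3,3]$ | 8 |
| $\Sigma$ | complex linear, $\bar D^2\Sigma=0$ | $G+\Phi$ | $[1,4]$ | 12 |
| $\Psi$ | $D_{(\alpha}\psi_{\beta)}=0$ | $D_\alpha(G+\Phi)$ | $[1,3]$ | 12 |
| $X$ | unconstrained scalar | $G+\Phi+\bar\Phi$ | $[1,5]$ | 16 |
| $\Xi$ | $D_\alpha\xi_\beta=0$ | $D_\alpha G$ | $[2,3]$ | 8 |
| $\Theta$ | $\bar D_{\dot\alpha}\vartheta_\beta=0$ | $\bar D^2D_\alpha G$ | $E_+=\mathbb C,\ E_-=0$ | 8 |

The modules defined by the second column are multiplets of the stated ranks. Except for $T$ and $V$, their constraints involve only $D$'s or only $\bar D$'s, so they are free over $S$. Besides free components, $T$ has a conserved vector and $V$ a closed two-form. Both are kernels in the Koszul complex, hence reflexive.

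Each of these modules maps onto the submodule generated in the third column. The ranks agree and there is no torsion, so the map is an isomorphism. Exchanging $D\leftrightarrow\bar D$ and $\Phi\leftrightarrow\bar\Phi$ reflects the intervals and exchanges $E_\pm$. This supplies the five remaining cases $\bar C,\bar\Sigma,\bar\Psi,\bar\Xi,\bar\Theta$.

There are thus eight evident real multiplets. Three are $(T)$, $(V)$ and $(X)$ with their usual reality conditions. The others are $(C)=C\oplus\bar C$ and likewise $(\Sigma)$, $(\Psi)$, $(\Xi)$, $(\Theta)$. We must show that there are no other real forms.

Let $M$ be real. Then $c$ preserves each superspin in (2.2). We first choose the bases (3.3) compatibly with $c$.

Identify $K$ with the scalars in $M[1/t]$ killed by both $D^2$ and $\bar D^2$. Then $\Lambda$ is the smallest lattice for which $T\otimes\Lambda$ contains the superspin-½ projection of $M$. Hence $c\Lambda=\Lambda$, and $\Lambda$ has a real basis.

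Next, let $P$ be the multiplet generated by the superspin-0 projection of $M$. Its lattice is $\varphi\Gamma\oplus\bar\varphi\Gamma'$, so $P=C\otimes E_1\oplus\bar C\otimes E_5$. Its chiral scalars form the module $\Gamma$. On them the antilinear operator $x=\bar D^2c$ obeys $x^2=-t$.

The polynomials in $x$ with $xz=\bar zx$ for $z\in\mathbb C$ form a left and right Euclidean domain. Finitely generated torsion-free modules over such a ring are free [15]. A torsion element of $\Gamma$ would generate a finite-dimensional subspace stable under $t$, so $\Gamma$ is torsion-free and has a basis $\Phi^a$. The superfields $\Phi^a$ and $c\Phi^a$ generate $P$. By comparison of ranks, they obey no relations beyond chirality. We use them as the bases of $E_1$ and $E_5$.

Now suppose two real multiplets $M,M'$ are isomorphic as complex multiplets. In these bases, consider the constant matrices on $E$, $E_1$ and $E_5$ that carry $M$ into $M'$. They form a finite-dimensional space stable under conjugation. Its invertible elements form a nonempty Zariski-open set, which must contain a real point. That point is a real isomorphism, since the two sets of data have equal dimensions.

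Conjugate summands of a real multiplet occur equally often. We have therefore proved the following.

> **Result 1.** Every real off-shell 4D, 𝒩 = 1 multiplet with spins at most one is a direct sum of copies of $(C)$, $(T)$, $(V)$, $(\Sigma)$, $(\Psi)$, $(X)$, $(\Xi)$ and $(\Theta)$. The multiplicities $n_C,\dots,n_\Theta$ are unique.

## 4 Matrix Pencil Control of Off-shell 4D, 𝒩 = 2 SUSY Multiplets

Let $M$ be an 𝒩 = 2 multiplet with spins at most one. By (C), $M[1/t]=\mathcal C\otimes K$, where $\mathcal C$ is generated by an 𝒩 = 2 chiral scalar $W$. Modulo $I$, put

$$a_+=tW,\qquad b=sW,\qquad b'=s'W,\qquad a_-=ss'W .$$

The nonzero actions are

$$\begin{aligned}
&sa_+=tb,\qquad s'a_+=tb',\qquad \bar sa_-=tb',\qquad \bar s'a_-=-tb,\\
&\bar sb=\bar s'b'=a_+,\qquad sb'=-s'b=a_- .
\end{aligned} \tag{4.1}$$

The weight grading gives $L(M)=a_+\Lambda_+\oplus\Lambda_0\oplus a_-\Lambda_-$, with $\Lambda_0\subset bK\oplus b'K$. Writing $\Lambda=\Lambda_++\Lambda_-$, stability under (4.1) says

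$$t\Lambda^{\oplus2}\subset\Lambda_0\subset(\Lambda_+\cap\Lambda_-)^{\oplus2}.$$

So the lattice is described by

$$E=\Lambda/t\Lambda,\qquad E_\pm=\Lambda_\pm/t\Lambda,\qquad Y=\Lambda_0/t\Lambda^{\oplus2}\subset E_0\oplus E_0 , \tag{4.2}$$

where $E_0=E_+\cap E_-$ and $E=E_++E_-$. Let $A,B:Y\to E_0$ be the two projections. As in Section 3, a basis of $\Lambda$ together with (A) shows that two multiplets are isomorphic exactly when their data are.

All such data occur. Define $\eta_{\dot\alpha}=(p_{1\dot\alpha}D_2-p_{2\dot\alpha}D_1)W$, and define $\eta'_{\dot\alpha}$ in the same way with $D'$. Inside $\mathcal C\otimes E$, take the multiplet generated by

$$tW\otimes E_+,\qquad D^2D'^2W\otimes E_-,\qquad \eta_{\dot\alpha}(y)=\eta_{\dot\alpha}\otimes Ay+\eta'_{\dot\alpha}\otimes By\quad(y\in Y). \tag{4.3}$$

Modulo $I$ we have $D^2D'^2W=-qq'a_-$, $\eta_{\dot\alpha}=(b,-qa_+)$ and $\eta'_{\dot\alpha}=(b',-q'a_+)$. By (B), this multiplet has the prescribed data.

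Complements of $E_0$ in $E_+$ and $E_-$ give copies of $\mathcal C$ and of the antichiral multiplet $\bar{\mathcal C}$. What remains is a matrix pencil $(A,B)$ with no common kernel. By Kronecker's theorem [16], it is uniquely a sum of the following blocks, where $n=\dim E_0\geq1$.

- $\mathcal T_n$ has $\dim Y=n+1$ and is the string $y_0\to e_1\leftarrow y_1\to\cdots\to e_n\leftarrow y_n$.
- $\mathcal V_n$ has $\dim Y=n-1$ and is the string $e_1\leftarrow y_1\to\cdots\leftarrow y_{n-1}\to e_n$.
- $\mathcal J_n(\zeta)$, for $\zeta\in\mathbb{CP}^1$, has $A=1$ and $B$ a Jordan block with eigenvalue $\zeta$. For $\zeta=\infty$, take $B=1$ and $A$ a nilpotent Jordan block.

In the strings, right arrows denote $A$ and left arrows denote $B$. The blocks $\mathcal T_n$ and $\mathcal V_n$ have only scalar endomorphisms [16].

We turn to reality. The formula $c_0W=t^{-1}D^2D'^2W$ defines a real structure on $\mathcal C[1/t]$. Any real structure on $M[1/t]$ is the product of $c_0$ with a conjugation of $K$. Put $j=\bar q\bar q'c$. Then $L(cM)=jL(M)$, and (4.1) gives

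$$ja_+=a_-,\qquad ja_-=-a_+,\qquad jb=b',\qquad jb'=-b .$$

If $cM=M$, then $\Lambda$ is stable under conjugation and has a real basis. By (A), real multiplets therefore correspond to data with a conjugation of $E$ that exchanges $E_\pm$, and for which $Y$ is stable under

$$j(e,e')=(-\bar e',\ \bar e),\qquad j^2=-1 . \tag{4.4}$$

The density argument of Section 3 shows that a real form is unique when it exists.

Conjugation replaces $(A,B)$ by $(-\bar B,\bar A)$. It exchanges $\mathcal J_n(\zeta)$ with the different block $\mathcal J_n(-1/\bar\zeta)$, and $\mathcal C$ with $\bar{\mathcal C}$. These must occur in pairs, and every such pair is real.

The blocks $\mathcal T_n$ and $\mathcal V_n$ are determined by their dimensions, so they are self-conjugate. Each has an invertible antilinear map $\kappa$ of $E$ such that $(e,e')\mapsto(-\kappa e',\kappa e)$ preserves $Y$. Since the endomorphisms are scalars, we can normalize $\kappa^2=\epsilon=\pm1$. The map on $Y$ then squares to $-\epsilon$.

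An antilinear map with square $-1$ requires even dimension. For odd $n$, applying this to $E$ gives $\epsilon=1$, and the block is real. For even $n$, applying it to $Y$ gives $\epsilon=-1$. In that case consider the multiplicity space of the block in a set of real data, namely the maps from the block modulo the non-split ones. It inherits an antilinear map with square $-1$, so the multiplicity is even. Two copies are real, being a block plus its conjugate.

> **Result 2.** Every complex off-shell 4D, 𝒩 = 2 multiplet with spins at most one is a unique direct sum of copies of $\mathcal C$, $\bar{\mathcal C}$, $\mathcal T_n$, $\mathcal V_n$ and $\mathcal J_n(\zeta)$. Every real one is a unique direct sum of the multiplets in the first column of Table 2.

## 5 Off-shell 4D, 𝒩 = 2 SUSY Multiplets & Their Explicit 𝒩 = 1 Content

Under the first supersymmetry, $\mathcal C=C\oplus\Theta\oplus C$. The three generators are $D'^2W$, $\vartheta_\alpha=D'_\alpha W$ and $W$.

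For the other blocks, $E_\pm=E$. Let $E_1$ and $E_5$ be the copies of $E$ that multiply $D'^2W$ and $W$. The bases of Sections 3 and 4 are related by

$$\begin{gathered}
u_+=q'a_+,\qquad v=-q'b,\qquad w=b',\qquad u_-=a_-,\\
\varphi e_1=q'b'e,\qquad \bar\varphi e_1=-q'a_-e,\qquad \bar\varphi e_5=be,\qquad t\varphi e_5=a_+e .
\end{gathered}$$

The 𝒩 = 1 lattice is $L(M)\oplus q'L(M)$. It has exactly the form (3.4), with $Y_2=\{\varphi By-vAy\}$ and $Y_4=\{wBy+\bar\varphi Ay\}$. Its chain is the pencil written twice,

$$E\xleftarrow{\ B\ }Y\xrightarrow{-A}E\xleftarrow{\ B\ }Y\xrightarrow{\ A\ }E . \tag{5.1}$$

The sign can be removed by rescaling. The outer maps need not be onto here, so $[1,1]$ and $[5,5]$ can occur. By (3.4) they are the multiplets generated by $D^2\Phi$ and $\bar D^2\bar\Phi$, namely $\bar C$ and $C$.

For $\mathcal J_n(\zeta)$ with $\zeta\ne0,\infty$, all maps in (5.1) are invertible and we obtain $n[1,5]$. Every other block is a string. Sliding the string past the five sites, two steps at a time, lists the summands of (5.1). For $n=1$ they are

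$$\mathcal T_1:\ [1,2]+[2,4]+[4,5],\qquad \mathcal V_1:\ [1,1]+[3,3]+[5,5],\qquad \mathcal J_1(0):\ [1,1]+[2,3]+[4,5].$$

For $n\ge2$ they are

$$\begin{aligned}
\mathcal T_n&:\ [1,2]+[1,4]+(n-2)[1,5]+[2,5]+[4,5],\\
\mathcal V_n&:\ [1,1]+[1,3]+(n-2)[1,5]+[3,5]+[5,5],\\
\mathcal J_n(0)&:\ [1,1]+[1,3]+(n-2)[1,5]+[2,5]+[4,5].
\end{aligned}$$

The block $\mathcal J_n(\infty)$ is conjugate to $\mathcal J_n(0)$. Table 1 and the uniqueness of real forms now give Table 2. We extend the representation labels $(\mathcal R)$ of [1, 3] by using exponents for multiplicities.

**Table 2.** The indecomposable real 𝒩 = 2 multiplets with spins at most one.

| 𝒩 = 2 multiplet | Range | 𝒩 = 1 content $(\mathcal R)$ |
|---|---|---|
| $\mathcal T_1$ | | $(CT)$ |
| $\mathcal V_1$ | | $(CV)$ |
| $\mathcal T_n$ | $n\ge3$ odd | $(C\,\Sigma\,X^{n-2})$ |
| $\mathcal V_n$ | $n\ge3$ odd | $(C\,\Psi\,X^{n-2})$ |
| $\mathcal T_n\oplus\mathcal T_n$ | $n$ even | $(C^2\Sigma^2X^{2n-4})$ |
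| $\mathcal V_n\oplus\mathcal V_n$ | $n$ even | $(C^2\Psi^2X^{2n-4})$ |
| $\mathcal J_n(\zeta)\oplus\mathcal J_n(-1/\bar\zeta)$ | $n\ge1$, $\zeta\ne0,\infty$ | $(X^{2n})$ |
| $\mathcal J_1(0)\oplus\mathcal J_1(\infty)$ | | $(C^2\,\Xi)$ |
| $\mathcal J_n(0)\oplus\mathcal J_n(\infty)$ | $n\ge2$ | $(C^2\Sigma\,\Psi\,X^{2n-4})$ |
| $\mathcal C\oplus\bar{\mathcal C}$ | | $(C^2\,\Theta)$ |

The first two rows are the 𝒩 = 2 tensor and vector multiplets. The $O(k)$ multiplet with $k\ge3$ is $\mathcal T_{k-1}$. Indeed, its $SU(2)$ R-symmetry acts transitively on the values of $\zeta$, which excludes $\mathcal J$ blocks. Its known content $C,\Sigma,X^{k-3},\bar\Sigma,\bar C$ [8] then leaves one possibility.

Every row of Table 2 satisfies

$$n_C=n_T+n_V+n_\Sigma+n_\Psi+2n_\Xi+2n_\Theta , \tag{5.2}$$

$$n_\Sigma+n_\Psi+n_X\equiv0\pmod 2 . \tag{5.3}$$

Conversely, suppose both conditions hold. Join one $(C)$ to each $(T)$ and $(V)$, and two to each $(\Xi)$ and $(\Theta)$. Group the $(\Sigma)$'s and $(\Psi)$'s into pairs, each with two $(C)$'s, using the rows with $n=2$. If one is left over, (5.3) makes $n_X$ odd, and we use a row with $n=3$. An even number of $(X)$'s remains, and these pair up. By (5.2), the $(C)$'s are used up exactly.

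> **Result 3.** A real off-shell 4D, 𝒩 = 1 multiplet with spins at most one admits a second off-shell supersymmetry obeying (1.1) if and only if (5.2) and (5.3) hold. Up to automorphisms of the 𝒩 = 1 multiplet, its second supersymmetries correspond one-to-one to the sums of multiplets in Table 2 that have the given content.

In particular, $(C^{n_C}T^{n_T}V^{n_V})$ extends if and only if $n_C=n_T+n_V$. The extension is then necessarily $n_T$ tensor and $n_V$ vector 𝒩 = 2 multiplets. The failure of $(CC)$, $(TT)$, $(TV)$ and $(VV)$ in [1, 3] therefore persists for every local linear covariant choice of the second supersymmetry, and for any number of copies.

Condition (5.3) is independent of (5.2). The real scalar $(X)$ and the chiral plus complex linear pair $(C\Sigma)$ both satisfy (5.2). Neither extends, although two copies of either do. The obstruction is the quaternionic structure (4.4).

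Table 2 also shows that an extendable multiplet has finitely many inequivalent extensions exactly when $n_X\le1$. If $n_X\ge2$, we can remove $(X^2)$ without affecting (5.2) or (5.3), and then vary $\zeta$.

## 6 HYMN and the Reach of the Selection Rule

We can now say what the one-dimensional tests measure. Setting $t=1$ in (2.1) gives the rest-frame Clifford module, which is the valise. Its matrices $\hat\gamma_{\rm I}$ are the $4\mathcal N$ real combinations of the oscillators. Their product is the parity of the oscillator number, up to a sign fixed by the orientation of the colors. A vacuum of superspin $\ell$ has statistics $(-1)^{2\ell}$. So the HYMN matrix is

$$\hat{\mathbf C}=\hat\gamma_{4\mathcal N}\cdots\hat\gamma_1=\pm(-1)^F(-1)^{2\ell}. \tag{6.1}$$

Every multiplet in Table 2 has $\ell=0$, and hence $\hat{\mathbf C}=\pm\sigma^3\otimes\mathbf I$. This derives the form computed in [3] for $(CT)$ and $(CV)$ and extends it to the whole table.

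For 𝒩 = 1, χ₀ is one quarter of the trace of (6.1) over the bosons, normalized to $+1$ on $(C)$. Thus

$$\chi_0=\tfrac12\,\mathrm{rk}\,K_0-\mathrm{rk}\,K_{1/2}=n_C-n_T-n_V-n_\Sigma-n_\Psi-2n_\Xi-2n_\Theta .$$

Condition (5.2) is therefore the proposal χ₀ = 0 of [1]. It is sufficient for collections of minimal multiplets, and (5.3) is the only further obstruction through spin one. The multiplets $(X)$, $(CT)$ and $(CV)$ have the same superspin content, so their four-color valises are isomorphic. Only the last two extend. No basis-independent property of the 𝒩 = 1 valise can therefore decide the question.

Finally, the 𝒩 = 2 classification changes character at spin 3/2. Take $E_\pm=E$ and a flag $Y\subset Y'\subset E\oplus E$. Add 𝒩 = 2 chiral spinors $\rho_{\dot\alpha}\otimes(Y'/Y)$, which have superspin ½. In (4.3), replace the last generators by

$$\eta_{\dot\alpha}(y)+\rho_{\dot\alpha}\otimes[y],\qquad y\in Y' .$$

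In each element of the resulting lattice, the constant coefficient of $(b,b')$ is some $y\in Y'$, and the constant coefficient of $\rho_{\dot1}$ is $[y]$. This holds for the generators, and both coefficients vanish on the image of any $s^i$ or $\bar s_i$. Hence the superspin-0 projection of the multiplet has data $Y'$, while its superspin-0 submultiplet has data $Y$.

Isomorphisms preserve both. So two such complex multiplets are isomorphic exactly when their flags are related by $GL(E)$. Take $\dim E=3k$, $\dim Y=2k$ and $\dim Y'=4k$. The flags form a variety of dimension $12k^2$, and $PGL(E)$ has dimension $9k^2-1$. At least $3k^2+1$ continuous parameters remain. Through spin one, by contrast, each indecomposable has at most one.

Two questions are left open:

(a.) Is there a finite selection rule at spin 3/2 and above, despite these large families?

(b.) How does Table 2 change when off-shell central charges, such as those of the $(CC)$ and $(TV)$ systems, are added to (1.1)?
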